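# Frobenius splitting of valuation rings and the defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Frobenius split valuation ring, of any rank, is inseparably defectless. The converse holds when the fraction field has countable $p$-degree, and for function fields over arbitrary ground fields. It fails for a discrete valuation ring of cardinality $\aleph_1$. In particular, a valuation ring of a function field over an F-finite field is Frobenius split if and only if it is Abhyankar. Under the same hypotheses we determine when Frobenius is free and when a nonzero $p^{-1}$-linear map exists.

## 1. Introduction

Let $V$ be a valuation ring of characteristic $p>0$, with fraction field $K$, valuation $v$, value group $\Gamma$, maximal ideal $\mathfrak m$ and residue field $\kappa$. We write $V^p$ and $K^p$ for the subrings of $p$-th powers. The ring $V$ is *Frobenius split* if $V^p\subset V$ splits as a map of $V^p$-modules. It is *inseparably defectless* if, for every finite purely inseparable extension $L/K$, the degree $[L:K]$ equals the product $ef$ of the ramification index and the residue degree.

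If $K$ is finitely generated over a field $k\subset V$, then $V$ is *Abhyankar* when
$$\operatorname{rat.rank}\Gamma+\operatorname{trdeg}(\kappa/k)=\operatorname{trdeg}(K/k).$$

### Previous results

For function fields over an F-finite field $k$, the main theorem of Datta and Smith [DS16, Theorem 5.1], as corrected in [DS17], says that a nontrivial $V$ is F-finite if and only if it is divisorial. They also prove that $V$ is Abhyankar if and only if
$$[\Gamma:p\Gamma]\,[\kappa:\kappa^p]=[K:K^p].\tag{1}$$
They leave Frobenius splitting open in the non-Noetherian case. For example, they ask whether $\mathbb F_p(x,y)$ has a Frobenius split valuation ring with value group $\mathbb Q$ [DS16, §7].

The best later results I know of are the following.

* Datta [D] proved, using local uniformization, that Abhyankar valuation rings are Frobenius split if $k$ is F-finite and $\kappa/k$ is separable. He also showed that $V$ is not split if $K$ is imperfect and the left side of (1) equals $1$. He left the intermediate values of the defect open.
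* Datta and Murayama [DM1] proved that a discrete valuation ring (DVR) is split if and only if $\operatorname{Hom}_{V^p}(V,V^p)\ne0$, and that it is then excellent. Conversely, an excellent DVR is split if $[K:K^p]$ is countable, or if it is essentially of finite type over a complete local ring. In [DM2] they constructed excellent non-split DVRs using rigid geometry and an example of Gabber.
* Yu [Y] studies complete valuation rings of rank one. In particular, Yu proves that splitting is equivalent to the Abhyankar property for one-dimensional analytic fields over an algebraically closed complete field of characteristic $p$. A revised version also treats higher dimensions. I claim no novelty for complete F-finite fields of rank one.

### New results

"Countable" includes finite. Call $V$ **small** if at least one of the following holds:

* **(C1)** $[K:K^p]$ is countable;
* **(C2)** $K$ is countably generated as a field over some subfield $k\subset V$.

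There is no restriction on $k$ in (C2).

**Theorem A.** *Consider the following conditions.*

* (a) *$V$ is Frobenius split.*
* (b) *$V$ is inseparably defectless.*
* (c) *$K$ has a $K^p$-basis $(b_i)$ such that $v(\sum a_ib_i)=\min v(a_ib_i)$ for all finite sums with $a_i\in K^p$.*
* (d) *$V$ is a direct sum of $V^p$-modules of rank one.*

*For every $V$ we have* (c)$\Rightarrow$(d)$\Rightarrow$(a)$\Rightarrow$(b). *If $V$ is small, all four conditions are equivalent. If $K$ is F-finite, they are equivalent to* (1).

**Theorem B.** *Let $K$ be finitely generated over a field $k\subset V$.*

1. *If $k$ is F-finite, then $V$ is Frobenius split if and only if it is Abhyankar.*
2. *For arbitrary $k$, Abhyankar valuation rings are Frobenius split.*
3. *For arbitrary $k$, if $V$ is a DVR, then $V$ is split $\iff$ $V$ is excellent $\iff$ $V$ is free over $V^p$.*
4. *For every $k$ that is not F-finite, $k(x,y)$ has a Frobenius split DVR containing $k$ that is not Abhyankar.*

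Abhyankar valuations have finitely generated value groups, so part 1 answers the question of Datta and Smith about value group $\mathbb Q$ in the negative.

**Theorem C.** *Let $V$ be small and not a field. Then $\operatorname{Hom}_{V^p}(V,V^p)\neq0$ if and only if there are primes $P\subsetneq Q$, with no prime strictly between them, such that*

1. *$V_P$ is inseparably defectless, and*
2. *the completion of $M=\operatorname{Frac}(V/P)$, for the rank one valuation ring $(V/P)_Q$, is separable over $M$.*

**Theorem D.** *For every $p$ there is an excellent DVR $V$ of characteristic $p$ and cardinality $\aleph_1$ with $\operatorname{Hom}_{V^p}(V,V^p)=0$.*

Theorem D does not use the continuum hypothesis. Excellent DVRs are inseparably defectless, so "countable" cannot be replaced by "at most $\aleph_1$" in either (C1) or (C2).

### Standard facts

A field extension $H/K$ is separable if and only if $K$ and $H^p$ are linearly disjoint over $K^p$ (Mac Lane). In particular, it is separable if some set generating $K$ over $K^p$ is $p$-independent in $H$. A DVR with fraction field $K$ is excellent if and only if the completion $\widehat K$ is separable over $K$.

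## 2. A splitting produces orthogonal bases

In this section $L/K$ is any extension of valued fields, of any characteristic and rank, with valuation rings $W$ and $V=W\cap K$. We set $v(0)=\infty$.

A family $(b_i)$ in $L^\times$ is *orthogonal* over $K$ if $v(\sum a_ib_i)=\min v(a_ib_i)$ for all finite sums with $a_i\in K$. The extension is *vs-defectless* if every finite-dimensional $K$-subspace of $L$ has an orthogonal basis. This notion goes back to Baur and Delon; see [BCK]. Lemmas 2.1 and 2.2 are standard, and we include their short proofs.

We use the following consequence of the ultrametric inequality:
$$v(x+h)\le v(x)\quad\Longrightarrow\quad v(x+h)=\min\{v(x),v(h)\}.\tag{2}$$

**Lemma 2.1.** *Let $E\subset L$ be a finite-dimensional subspace with an orthogonal basis, and let $D\subset E$ be a subspace. Then $D$ has an orthogonal basis, and every orthogonal basis of $D$ extends to one of $E$. Consequently, if $L/K$ is vs-defectless, every subspace of countable dimension has an orthogonal basis.*

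*Proof.* We show by induction on $\dim E$ that $E$ has an orthogonal basis of which a subset spans $D$. That subset may then be replaced by any orthogonal basis of $D$.

We may assume $D\ne0$. Let $b_1,\dots,b_n$ be an orthogonal basis of $E$, and take $0\ne x=\sum a_ib_i\in D$. Renumber so that $v(x)=v(a_1b_1)$, and let $H$ be the span of $b_2,\dots,b_n$. For $h\in H$ we have $v(x+h)\le v(a_1b_1)=v(x)$. By (2), the sum $E=Kx\oplus H$ is orthogonal. Since $D=Kx\oplus(D\cap H)$, we conclude by applying induction to $D\cap H\subset H$.

For the last statement, extend bases along an increasing chain of finite-dimensional subspaces. ∎

**Lemma 2.2.** *A finite extension $L/K$ has an orthogonal basis if and only if $[L:K]=ef$.*

*Proof.* Choose $e$ elements whose values represent $v(L^\times)/v(K^\times)$, and $f$ units lifting a basis of the residue extension. Their $ef$ products are orthogonal.

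Conversely, consider the members of an orthogonal family whose values lie in a given coset. Scale them by elements of $K$ so that their values agree, and divide them all by one of them. The resulting units have linearly independent residues, so there are at most $f$ of them. Thus an orthogonal family has at most $ef$ members. ∎

The next result is the key step. In rank one it is classical that norm-one projections give orthogonal decompositions [vR]. A splitting need not have norm one, but a maximality argument removes this difficulty and works in every rank.

**Theorem 2.3.** *If $V\subset W$ splits as a map of $V$-modules, then $L/K$ is vs-defectless.*

*Proof.* A splitting extends to the $K$-span of $W$, and then to a $K$-linear map $\varphi:L\to K$. We have $\varphi(1)=1$ and $\varphi(W)\subset V$.

Let $E\ne0$ be a finite-dimensional subspace of $L$. We use induction on $\dim E$. Multiplication by an element of $L^\times$ preserves orthogonality, so we may assume $1\in E$. The set
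$$T=\{z\in E\cap W:\ \varphi(z)=1\}$$
is then nonempty.

We claim that distinct elements of $v(T)$ lie in distinct cosets of $v(K^\times)$. Otherwise there are $z,z'\in T$ and $c\in K^\times$ with $v(c)>0$ and $v(z')=v(z)+v(c)$. Then $z'/c\in W$ but $\varphi(z'/c)=1/c\notin V$, a contradiction.

Elements whose values lie in distinct cosets are linearly independent. Hence $v(T)$ is finite, and we can choose $x\in T$ of maximal value.

Put $H=E\cap\ker\varphi$, so that $E=Kx\oplus H$. Let $h\in H$. Either $x+h\in T$, or $v(x+h)<0$. In both cases $v(x+h)\le v(x)$. By (2), the sum $Kx\oplus H$ is orthogonal. By induction $H$ has an orthogonal basis, and adjoining $x$ gives one of $E$. ∎

## 3. Descent to a countable field

We return to the notation of §1. The following proposition handles arbitrary ground fields. When $v$ has rank one, we write $|\cdot|$ for a corresponding absolute value. A linear functional $\lambda$ is then *bounded* if $|\lambda(x)|\le C|x|$ for some constant $C$.

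**Proposition 3.1.** *Assume* (C2). *There is a countable subfield $K_0\subset K$, with value group $\Gamma$, having the following properties.*

1. *$K/K_0$ is separable.*
2. *If $K/K^p$ is vs-defectless, so is $K_0/K_0^p$.*
3. *If $K_0/K_0^p$ has an orthogonal basis, so does $K/K^p$.*
4. *If $v$ has rank one, every bounded $K_0^p$-linear map $K_0\to K_0^p$ extends to a bounded $K^p$-linear map $K\to K^p$.*

*Moreover, $\kappa$ is countably generated over $k$.*

*Proof.* Choose a countably generated $k$-algebra $A$ with fraction field $K$. The inclusion $k\subset V$ splits as a map of $k$-vector spaces. By Theorem 2.3 and Lemma 2.1, $A$ has a countable orthogonal $k$-basis $(u_n)$.

A unit of $V$ is a quotient of two elements of $A$ of equal value. Taking their terms of least value shows that $\kappa$ is generated over $k$ by the residues of the $u_n/u_m$ with $v(u_n)=v(u_m)$. This proves the last assertion.

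*Construction of $K_0$.* Choose a countable subfield $k_0\subset k$ containing the coordinates of $1$ and of all products $u_mu_n$ in the basis $(u_n)$. We may also arrange that $k_0$ and $k^p$ are linearly disjoint over $k_0^p$. To do so, for each finite $k^p$-dependent family in $k_0$, adjoin the $p$-th roots of the coefficients of one nontrivial relation. Repeat this countably many times and take the union.

Now $A_0=\bigoplus k_0u_n$ is a countable subring of $A$. Let $K_0$ be its fraction field, which has value group $\Gamma$. Let $B=K_0[k]$. Then $\operatorname{Frac}B=K$. Every element of $K$ has the form $b/s^p$ with $b,s\in B$.

Let $(f_l)$ be any $k_0$-basis of $k$. For elements $a_l=\sum_n a_{ln}u_n$ of $A_0$, almost all zero,
$$v\Big(\sum_l a_lf_l\Big)=v\Big(\sum_n\Big(\sum_l a_{ln}f_l\Big)u_n\Big)=\min\{v(u_n):\text{some }a_{ln}\ne0\}=\min_l v(a_l).$$
Clearing denominators shows that $(f_l)$ is an orthogonal $K_0$-basis of $B$.

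Fix a $k_0$-basis $(e_i)$ of $k$. By linear disjointness, $(e_i^p)$ is a $k_0$-basis of the field $k_0[k^p]$. Let $(c_j)$ be a basis of $k$ over that field, with $c_0=1$. Applying the previous paragraph to the bases $(e_i)$ and $(e_i^pc_j)$ gives orthogonal decompositions
$$B^p=\bigoplus_iK_0^p\,e_i^p,\qquad B=\bigoplus_{i,j}K_0\,e_i^pc_j.\tag{3}$$
All the $e_i$ and $c_j$ have value $0$.

*Proof of 1 and 3.* Let $(b_n)$ be a basis of $K_0$ over $K_0^p$. By (3), $(b_nc_j)$ is a $B^p$-basis of $B$, and hence a $K^p$-basis of $K$. In particular $(b_n)$ stays independent over $K^p$, which proves 1.

If $(b_n)$ is orthogonal and $a_{nij}\in K_0^p$, then (3) gives
$$v\Big(\sum_{n,i,j} a_{nij}e_i^pb_nc_j\Big)=\min_{n,i,j}v(a_{nij}b_n)=\min_{n,j}v\Big(\Big(\sum_i a_{nij}e_i^p\Big)b_nc_j\Big).$$
After clearing denominators, $(b_nc_j)$ is orthogonal over $K^p$. This proves 3.

*Proof of 2.* Let $E_0\subset K_0$ be a finite-dimensional $K_0^p$-subspace, and let $D_0$ be the span of a maximal orthogonal family in $E_0$. By maximality and (2), for every nonzero $z\in E_0$ there is $d\in D_0$ with $v(z-d)>v(z)$.

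The $K^p$-spans $D\subset E$ of $D_0\subset E_0$ have the same approximation property. Indeed, after scaling, a nonzero $z\in E$ is a finite sum $\sum z_ie_i^p$ with $z_i\in E_0$. By (3) we have $v(z)=\min v(z_i)$, so it suffices to approximate each nonzero $z_i$.

By hypothesis $E$ has an orthogonal basis. If $D\neq E$, Lemma 2.1 gives a nonzero $z\in E$ with $v(z-d)\le v(z)$ for all $d\in D$, a contradiction. So $D=E$. By part 1 we get $\dim D_0=\dim E_0$, and hence $D_0=E_0$.

*Proof of 4.* Given $\lambda_0:K_0\to K_0^p$, define a $K^p$-linear extension $\lambda$ by $\lambda(b_n)=\lambda_0(b_n)$ and $\lambda(b_nc_j)=0$ for $j\ne0$. For $a_{ij}\in K_0$,
$$\lambda\Big(\sum a_{ij}e_i^pc_j\Big)=\sum_i\lambda_0(a_{i0})e_i^p.$$
By (3), the bound for $\lambda_0$ holds for $\lambda$ on $B$. By scaling, it holds on $K$. ∎

## 4. Proof of Theorem A

**(c)$\Rightarrow$(d).** Orthogonality gives
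$$V=\bigoplus_iI_ib_i,\qquad I_i=\{a\in K^p:\ v(ab_i)\ge0\}.\tag{4}$$

**(d)$\Rightarrow$(a).** Write $V=\bigoplus N_i$ with each $N_i$ of rank one, and let $\mathfrak n$ be the maximal ideal of $V^p$. Since $1\notin\mathfrak nV$, some component $x_i$ of $1$ is not in $\mathfrak nN_i$.

Every element of $N_i$ has the form $ax_i$ with $a\in K^p$. If $a\notin V^p$, then $x_i=a^{-1}(ax_i)\in\mathfrak nN_i$, which is false. So $N_i=V^px_i$. The projection $V\to N_i\cong V^p$ sends $1$ to $1$.

**(a)$\Rightarrow$(b).** A finite purely inseparable extension $L/K$ lies in some $K^{1/p^r}$, and its valuation ring $W$ lies in $V^{1/p^r}$. Iterating the Frobenius splitting splits $V\subset V^{1/p^r}$, and hence splits $V\subset W$. Theorem 2.3 and Lemma 2.2 give $[L:K]=ef$.

**(b)$\Rightarrow$(c) when $V$ is small.** Each finite-dimensional $K$-subspace of $K^{1/p}$ lies in a finite subextension. By Lemmas 2.2 and 2.1, $K^{1/p}/K$ is vs-defectless. Applying Frobenius, so is $K/K^p$.

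Under (C1), Lemma 2.1 gives (c). Under (C2), Proposition 3.1(2) and Lemma 2.1 give an orthogonal basis of $K_0/K_0^p$. Proposition 3.1(3) then gives (c).

Finally, if $K$ is F-finite, Lemma 2.2 applied to $K/K^p$ says that (c) is equivalent to (1). ∎

**Corollary 4.1.** *Suppose $V\ne K$ dominates an F-finite Noetherian local domain $R$ with fraction field $K$ and residue field $\kappa_R$. Then $V$ is Frobenius split if and only if*
$$\operatorname{rat.rank}\Gamma+\operatorname{trdeg}(\kappa/\kappa_R)=\dim R.$$

*Proof.* Under these hypotheses, Datta [D, §4] proves that this equality is equivalent to (1). ∎

Datta and Smith also ask whether splitting is equivalent to freeness of Frobenius [DS16, §7]. It is not, by [DS17] and [D]. For small rings we can give the exact difference.

**Corollary 4.2.** *A small $V$ is free over $V^p$ if and only if it is inseparably defectless and one of the following holds:*

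* *$\Gamma=p\Gamma$;*
* *$\mathfrak m$ is principal and $[\Gamma:p\Gamma]=p$.*

*Proof.* Either side implies (c), so we may use (4). Projective modules over a local ring are free (Kaplansky). Hence $V$ is free if and only if every $I_i$ is principal. The values $v(b_i)$ represent all cosets of $p\Gamma$. So $V$ is free if and only if every coset of $p\Gamma$ has a least nonnegative element.

This holds if $\Gamma=p\Gamma$. It also holds if $\Gamma$ has a least positive element $\varepsilon$ and $[\Gamma:p\Gamma]=p$, the least elements being $0,\varepsilon,\dots,(p-1)\varepsilon$.

Conversely, assume it holds and $\Gamma\ne p\Gamma$. Let $\delta>0$ be the least nonnegative element of a nontrivial coset. Then $\delta<p\gamma$ for all $\gamma>0$ in $\Gamma$.

If $\Gamma$ had no least positive element, every positive element would be a sum of two positive elements, and so at least twice one of them. Iterating would give $\gamma>0$ with $p\gamma\le\delta$. Thus $\Gamma$ has a least positive element $\varepsilon$, which means that $\mathfrak m$ is principal. Now $\delta<p\varepsilon$ forces $\delta\in\mathbb Z\varepsilon$. This applies to every nontrivial coset, so $\varepsilon$ generates $\Gamma/p\Gamma$. ∎

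## 5. Nonzero $p^{-1}$-linear maps

We first treat rank one. The almost orthogonal construction below is classical [vR]. Datta and Murayama used the corresponding Hahn–Banach theorem for Frobenius in [DM2].

**Lemma 5.1.** *Let $U$ be a small valuation ring of rank one with fraction field $M$. Then $\operatorname{Hom}_{U^p}(U,U^p)\ne0$ if and only if $\widehat M/M$ is separable.*

*Proof.* By scaling, the first condition says that there is a nonzero bounded $M^p$-linear map $\lambda:M\to M^p$. Note that $\widehat M^{\,p}$ is the completion of $M^p$.

Suppose $\lambda$ exists. The bounded functionals $x\mapsto\lambda(ux)$, for $u\in M$, separate points. So for $M^p$-independent $x_1,\dots,x_n\in M$ there are bounded functionals $\lambda_i$ with $\lambda_i(x_j)=\delta_{ij}$. They extend continuously to $\widehat M^{\,p}$-linear maps on $\widehat M$. Hence the $x_j$ are independent over $\widehat M^{\,p}$, and $\widehat M/M$ is separable.

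Conversely, assume $\widehat M/M$ is separable, and first assume (C1). Let $D\subset M$ be a finite-dimensional $M^p$-subspace. Its span over the complete field $\widehat M^{\,p}$ is closed in $\widehat M$. By linear disjointness this span meets $M$ in $D$. So $D$ is closed in $M$.

Exhaust $M$ by a finite or infinite chain $M^p=D_0\subset D_1\subset\cdots$ with $\dim D_n=n+1$. Since $D_{n-1}$ is closed, we can choose $x_n\in D_n\setminus D_{n-1}$ with
$$|x_n|\le(1+2^{-n})\operatorname{dist}(x_n,D_{n-1}).$$
The projection $D_n\to D_{n-1}$ that kills $x_n$ has norm at most $1+2^{-n}$. The composites $D_n\to D_0$ are compatible. They define $\lambda:M\to M^p$ with $\lambda(1)=1$ and norm at most $\prod_n(1+2^{-n})<\infty$.

Under (C2), take $M_0\subset M$ as in Proposition 3.1. Then $\widehat M/M_0$ is separable, hence so is its subextension $\widehat{M_0}/M_0$. Apply the countable case to $M_0$, and then Proposition 3.1(4). ∎

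**Proof of Theorem C.** Suppose $\varphi:V\to V^p$ is nonzero and $V^p$-linear. After composing with suitable multiplications, we may assume $\varphi(1)=c^p$ with $0\ne c\in\mathfrak m$. Put
$$P=\bigcap_nc^nV,\qquad Q=\sqrt{cV}.$$
These are the largest prime not containing $c$ and the smallest prime containing $c$. So no prime lies strictly between them.

After localizing at $P$, the map $c^{-p}\varphi$ is a Frobenius splitting of $V_P$. Theorem A gives condition 1.

Since $\varphi(c^{pn}V)\subset c^{pn}V$ for all $n$, we have $\varphi(P)\subset P$. Thus $\varphi$ induces a linear map $V/P\to(V/P)^p$ that is nonzero at $1$. Localize it at $Q$ to get a nonzero map for $U=(V/P)_Q$.

The ring $U$ is small for any pair of adjacent primes. Under (C1) this follows from $[M:M^p]\le[K:K^p]$. Under (C2) it follows from the last assertion of Proposition 3.1, applied to $V_P$. So Lemma 5.1 gives condition 2.

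Conversely, assume conditions 1 and 2. Lemma 5.1 gives a nonzero $M^p$-linear map $\lambda:M\to M^p$ with $\lambda(U)\subset U^p$. The maximal ideal of $U$ is $Q/P$, which lies in $V/P$. Multiplying $\lambda$ by the $p$-th power of a nonzero element of this ideal, we may assume $\lambda(U)\subset V/P$.

Let $w$ be the valuation of $V_P$, whose residue field is $M$. The ring $V_P$ is small, so Theorem A gives a $w$-orthogonal basis $(b_i)$ of $K$ over $K^p$. Let $S$ be the set of indices with $w(b_i)\in p\,w(K^\times)$. Rescale so that $w(b_i)=0$ for $i\in S$.

If $x=\sum a_ib_i\in V_P$ with $a_i\in K^p$, then $a_i\in(V_P)^p$ for $i\in S$, and the other terms have positive $w$-value. Thus the residues $\bar b_i$, for $i\in S$, span $M$ over $M^p$.

Define a $K^p$-linear map $\varphi:K\to K^p$ as follows. For $i\in S$, let $\varphi(b_i)\in(V_P)^p$ lift $\lambda(\bar b_i)$. For $i\notin S$, put $\varphi(b_i)=0$. Then for $x\in V_P$, the element $\varphi(x)$ lies in $V_P$ and has residue $\lambda(\bar x)$. In particular $\varphi\ne0$. Since $V$ is the preimage of $V/P$ in $V_P$, we get $\varphi(V)\subset V\cap K^p=V^p$. ∎

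## 6. Proof of Theorem B

**1.** By Theorem A, splitting is equivalent to (1). By [DS17], condition (1) is equivalent to the Abhyankar property.

**2.** Kuhlmann's Generalized Stability Theorem [K] states that a finitely generated extension of a defectless valued field is defectless whenever equality holds in Abhyankar's inequality. A trivially valued field is defectless. So $V$ is inseparably defectless. Since (C2) holds, Theorem A applies.

**3.** For a DVR, the image of a nonzero linear map $V\to V^p$ is a principal ideal. Dividing by a generator and precomposing with a multiplication gives a splitting. Hence, by Lemma 5.1, splitting is equivalent to excellence. By Theorem A and Corollary 4.2 it is also equivalent to freeness.

**4.** Let $\mathcal B$ be a $p$-basis of $k$, and choose distinct $a_1,a_2,\ldots\in\mathcal B$. In $H=k((x))$ put $y=\sum_{n\ge1}a_nx^n$.

Comparing coefficients shows that $\mathcal B\cup\{x\}$ is $p$-independent in $H$. Each element of $H^p(\mathcal B,x)$ has all its coefficients in a finite-dimensional $k^p$-subspace of $k$. So $y\notin H^p(\mathcal B,x)$, and $\mathcal B\cup\{x,y\}$ is $p$-independent in $H$. Consequently $H$ is separable over both $k(x)$ and $k(x,y)$.

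If $y$ were algebraic over $k(x)$, it would be separable algebraic. It would then lie in $k(x,y^p)\subset H^p(\mathcal B,x)$, which is false. Thus $k(x,y)$ has transcendence degree $2$.

The DVR $k(x,y)\cap k[[x]]$ has residue field $k$, so it is not Abhyankar. Its completion is $k[[x]]$, so it is excellent. By part 3 it is split. ∎

## 7. Proof of Theorem D

The construction uses a chain of length $\omega_1$, in the spirit of constructions of almost free abelian groups with trivial dual.

Choose infinite sets $S_\alpha\subset\mathbb N$, for $\alpha<\omega_1$, with pairwise finite intersections. For example, identify $\mathbb N$ with the nodes of the infinite binary tree and take $\aleph_1$ of its branches. With independent variables $a_n$ and $d_{\beta,n}$, define for $\alpha\le\omega_1$
$$\kappa_\alpha=\mathbb F_p(a_n,\ d_{\beta,n}:\ n\in\mathbb N,\ \beta<\alpha),\qquad H_\alpha=\kappa_\alpha((t)).$$
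Write $\kappa=\kappa_{\omega_1}$ and $H=H_{\omega_1}$. For $\alpha<\omega_1$ put
$$A_\alpha=\sum_{n\in S_\alpha}a_nt^n,\qquad D_\alpha=\sum_{n\in\mathbb N}d_{\alpha,n}t^n,\qquad y_\alpha=A_\alpha+D_\alpha^p,$$
$$K_\alpha=\kappa_\alpha(t,\ y_\beta:\beta<\alpha)\subset H_\alpha.$$
The $K_\alpha$ form an increasing chain of countable fields, continuous at limit ordinals. Let
$$K=\bigcup_{\alpha<\omega_1}K_\alpha,\qquad V=K\cap\kappa[[t]].$$
Then $V$ is a DVR of cardinality $\aleph_1$, and $\widehat K=H$.

**Step 1: $V$ is excellent.** The elements $t,a_n,d_{\alpha,n},y_\alpha$ generate $K$. It suffices to show that they are $p$-independent in $H$. Equivalently, we show that their differentials in $\Omega_{H/\mathbb F_p}$ are linearly independent.

Consider a finite linear relation among these differentials. If $dy_\alpha$ occurs, choose $n\in S_\alpha$ such that $da_n$ does not occur, and such that $n\notin S_\beta$ for every other $dy_\beta$ that occurs. Applying the coefficientwise derivation $\partial/\partial a_n$ shows that the coefficient of $dy_\alpha$ is zero. The derivations $\partial/\partial t$, $\partial/\partial a_n$ and $\partial/\partial d_{\alpha,n}$ then show that the remaining coefficients are zero.

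**Step 2: $D_\alpha$ is transcendental over $N_\alpha=H_\alpha(d_{\alpha,n}:n\in\mathbb N)$.** Otherwise it is algebraic over $H_\alpha(d_{\alpha,n}:n<r)$ for some $r$. For $n\ge r$, consider the coefficientwise automorphism of $H$ that sends $d_{\alpha,n}$ to $d_{\alpha,n}+1$ and fixes the other variables. It fixes this subfield and sends $D_\alpha$ to $D_\alpha+t^n$. So $D_\alpha$ has infinitely many conjugates, a contradiction.

**Step 3: $K\cap H_\alpha=K_\alpha$ for all $\alpha<\omega_1$.** Comparing coefficients of powers of $t$ shows that the $d_{\alpha,n}$, for $n\in\mathbb N$, are algebraically independent over $H_\alpha$. Since $A_\alpha\in H_\alpha$, Step 2 shows that
$$X_\alpha=\{d_{\alpha,n}:n\in\mathbb N\}\cup\{y_\alpha\}$$
is algebraically independent over $H_\alpha$. As $K_{\alpha+1}=K_\alpha(X_\alpha)$, it follows that $K_{\alpha+1}\cap H_\alpha=K_\alpha$.

Now let $z\in K\cap H_\alpha$, and let $\beta\ge\alpha$ be least with $z\in K_\beta$. If $\beta>\alpha$, then continuity of the chain gives $\beta=\gamma+1$ with $\gamma\geq\alpha$. But then $z\in K_{\gamma+1}\cap H_\gamma=K_\gamma$, a contradiction.

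**Step 4: there are no nonzero maps.** Suppose $\operatorname{Hom}_{V^p}(V,V^p)\ne0$. Taking $p$-th roots gives a nonzero additive map $\psi:V\to V$ with $\psi(a^pz)=a\psi(z)$. After precomposing with a multiplication, we may assume $u=\psi(1)\ne0$.

Since $\psi(t^{pn}V)\subset t^nV$, the map extends to a continuous additive map $\psi:H\to H$. It satisfies the same identity, and $\psi(K)\subset K$.

Each $K_\beta$ is countable, so there are countable ordinals $\alpha_0<\alpha_1<\cdots$ with $\psi(K_{\alpha_n})\subset K_{\alpha_{n+1}}$. Their supremum $\alpha<\omega_1$ satisfies $\psi(K_\alpha)\subset K_\alpha$. The closure of $K_\alpha$ in $H$ is $H_\alpha$, so $\psi(H_\alpha)\subset H_\alpha$. In particular $u$ and $\psi(A_\alpha)$ lie in $H_\alpha$. By Step 3,
$$\psi(A_\alpha)+uD_\alpha=\psi(y_\alpha)\in K\cap H_{\alpha+1}=K_{\alpha+1}\subset N_\alpha(D_\alpha^p).$$
Hence $D_\alpha\in N_\alpha(D_\alpha^p)$, which contradicts Step 2. ∎

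## References

* [BCK] A. Blaszczok, P. Cubides Kovacsics, F.-V. Kuhlmann, *On valuation independence and defectless extensions of valued fields*, arXiv:1803.09821.
* [D] R. Datta, *Frobenius splitting of valuation rings and F-singularities of centers*, arXiv:1707.01649.
* [DM1] R. Datta, T. Murayama, *Excellence, F-singularities, and solidity*, with an appendix by K. E. Smith, arXiv:2007.10383.
* [DM2] R. Datta, T. Murayama, *Tate algebras and Frobenius non-splitting of excellent regular rings*, J. Eur. Math. Soc. 25 (2023), 4291–4314.
* [DS16] R. Datta, K. E. Smith, *Frobenius and valuation rings*, Algebra & Number Theory 10 (2016), arXiv:1507.06009.
* [DS17] R. Datta, K. E. Smith, *Correction to the article "Frobenius and valuation rings"*, Algebra & Number Theory 11 (2017).
* [K] F.-V. Kuhlmann, *Elimination of ramification I: the generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010).
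* [vR] A. C. M. van Rooij, *Non-Archimedean Functional Analysis*, Marcel Dekker, 1978.
* [Y] J. Yu, *Frobenius finiteness and splitting for complete valuation rings of rank one in positive and mixed characteristic*, arXiv:2512.03952. An earlier version is titled *δ-lifting and 1-dimensional analytic fields*.
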